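\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[The Bertrand--Darboux Problem in Three Dimensions]{The Bertrand--Darboux Problem in Three Dimensions\\ for Killing Tensors with Generic Leading Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all potentials on Euclidean $3$-space that admit a quadratic first integral whose angular momentum part has distinct non-zero eigenvalues. We assume neither a second integral nor that the eigenvectors of the Killing tensor are normal to surfaces. Such a potential separates in ellipsoidal or sphero-conical coordinates, unless it belongs to one explicit family found by \v Snobl.
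\end{abstract}

\maketitle

\section{Introduction}

A function $\ip{Kp,p}+W$ is a first integral of the Hamiltonian $\ip{p,p}+V$ exactly when $K$ is a Killing tensor and $dW=K\,dV$. The potential is therefore subject to the \emph{Bertrand--Darboux equation}
\begin{equation}\label{BD}
d(K\,dV)=0 .
\end{equation}
In the Euclidean plane this equation was solved by Bertrand and Darboux \cite{Ber,Dar,Smi}: one quadratic integral makes the Hamilton--Jacobi equation separable.

In three dimensions the same question arose in stellar dynamics, where a quadratic integral describes an ellipsoidal distribution of velocities. Eddington obtained separability under the assumption that the eigenvectors of $K$ are normal to surfaces \cite{Edd}. Chandrasekhar objected that this is a real restriction \cite{Cha}. The assumption is part of the general theory of orthogonal separation \cite{Eis,Ben} and of the recent alignment theorems \cite{AE}, while the classifications in \cite{MSVW,Eva} start from several integrals. Tsiganov has constructed non-trivial potentials for Killing tensors that violate it \cite{Tsi}, and \v Snobl a non-separable potential with two commuting quadratic integrals \cite{Sno}. Many particular solutions of \eqref{BD} are collected in \cite{MT}. To our knowledge, \eqref{BD} has not been solved for a single Killing tensor without such additional assumptions. We solve it here under one condition, which concerns the leading part of $K$ only.

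Every Killing tensor on $\R^3$ has the form
\begin{equation}\label{K}
\ip{Kp,p}=\ip{AL,L}+2\ip{Bp,L}+\ip{Cp,p},\qquad L=x\times p,
\end{equation}
with constant matrices $A=A^T$, $B$ and $C=C^T$. Multiples of the identity in $B$ and $C$ do not affect \eqref{BD}, so \emph{all conditions on $B$ and $C$ are understood modulo the identity}. We assume throughout that
\begin{equation}\label{gen}
A=\diag(a_1,a_2,a_3),\qquad a_1<a_2<a_3,\qquad a_1a_2a_3\ne0 ,
\end{equation}
and put $A^\sharp=\diag(a_ja_k)$. Here and below $\{i,j,k\}=\{1,2,3\}$. For a unique choice of the origin we have
\begin{equation}\label{B}
Bp=Dp+\beta\times p,\qquad D=\sigma A+\tau A^\sharp,\qquad \beta\in\R^3,\quad\sigma,\tau\in\R .
\end{equation}
Let $\N\subset\C^3$ consist of the four vectors $\nu$ with
\[
\nu_i^2=\frac1{(a_i-a_j)(a_i-a_k)},\qquad A\nu\times\nu=\mathrm i\nu .
\]
The two \emph{focal directions} are $e=(\sqrt{a_2-a_1},0,\pm\sqrt{a_3-a_2})$. Given $e$, let $(y,x_2,z)$ be Cartesian coordinates with $z$-axis $\R e$. We call $K$ \emph{confocal} if $B=0$ and $C\in\R A^\sharp$. This is the classical case of ellipsoidal ($C\neq0$) and sphero-conical ($C=0$) coordinates.

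\begin{maintheorem}
Let $K$ satisfy \eqref{gen} and suppose that it is not confocal. Near every point outside an algebraic surface, the smooth solutions of \eqref{BD} are exactly the linear combinations of $1$ and those of the following functions whose condition holds.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
\mathrm{(i)}&|x|^2&B=0\\
\mathrm{(ii)}&1/|x|&D=0,\ C=0\\
\mathrm{(iii)}&1/x_k^2&K\text{ is invariant under }x_k\mapsto-x_k\\
\mathrm{(iv)}&V_e=y\big/\bigl(x_2^2\sqrt{y^2+x_2^2}\bigr)&D=0,\ \beta\in\R e,\ C\in\R\,ee^T\\
\mathrm{(v)}&V_\tau=\prod_{\nu\in\N}(\ip{\nu,x}+\mathrm i\tau)^{-1/2}&
B=\tau A^\sharp,\ C=\tau^2\diag\bigl(a_i(a_j-a_k)^2\bigr)
\end{array}
\]
\end{maintheorem}

The functions themselves are known. The first four occur in the lists of superintegrable potentials \cite{MSVW,Eva}. The fifth is the potential of \cite{Sno} in factorised form, and its coefficients are those of Steklov's case of the Kirchhoff equations \cite{Ste}. What is new is that the list is complete. In particular, Eddington's conclusion holds without his assumption, up to one exception.

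\begin{maincorollary}
Let a potential $V$ admit a quadratic integral satisfying \eqref{gen}. Near a generic point, either $V$ separates in ellipsoidal or sphero-conical coordinates, or $V=c_0+c_1V_\tau$. Moreover, a Killing tensor outside a proper algebraic subset admits only constant potentials.
\end{maincorollary}

The result is local and puts no symmetry or decay condition on $V$. We do not treat matrices $A$ with a repeated or vanishing eigenvalue.

The proof continues $V$ into $\C^3$ and expands it at infinity. There the failure of Eddington's assumption becomes linear in $B$ and $C$, and it restricts the singularities of the leading term. Monodromy then leaves finitely many candidates. The technique of expressing conditions on the eigenvectors of a Killing tensor through its constant coefficients is found in \cite{HMS,Sch}.

Section \ref{s2} fixes coordinates. Section \ref{s3} determines the isotropic surfaces along which solutions can branch, and Section \ref{s4} verifies the five families. The expansion is constructed in Section \ref{s5} and its critical exponent is studied in Section \ref{s6}. Section \ref{s7} completes the proofs.

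\section{Preliminaries}\label{s2}

From now on $K$ satisfies \eqref{gen} and is not confocal. We extend $\ip{\,,}$ bilinearly to $\C^3$, admit complex solutions, and identify vectors with covectors.

\subsection{Killing tensors}
The Killing equation reads $(\partial_pK)(p,p)=0$, or in polarised form
\begin{equation}\label{kil}
(\partial_wK)(p,p)+2(\partial_pK)(p,w)=0 .
\end{equation}
By \eqref{K}, $Kp=(AL+Bp)\times x+B^TL+Cp$. We write $K=K_2+K_1+K_0$ for the decomposition by degree in $x$. Note that $K_2x=0$. Moving the origin to $x_0$ replaces $Bp$ by $Bp+A(x_0\times p)$ and $C$ by $K(x_0)$. Since the $a_i$ are distinct, exactly one $x_0$ makes the symmetric part of $B$ diagonal. This gives \eqref{B}.

\subsection{Coordinates on the complex sphere}
Let $\Pi(t)=\prod(t-a_i)$, and let $u(\xi)=\wp(\xi)+\frac13\tr A$ be the elliptic function with $u'^2=4\Pi(u)$. Denote its period lattice by $\Omega$. The roots $X_i=\sqrt{u-a_i}=1/\xi+O(\xi)$ are odd meromorphic functions with
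\[
X_i'=-X_jX_k,\qquad X_i(\xi+\omega)=\chi_i(\omega)X_i(\xi)\quad(\omega\in\Omega),
\]
where $\chi_1,\chi_2,\chi_3$ are the non-trivial characters of $\Omega/2\Omega$. By Legendre's relation,
\begin{equation}\label{leg}
(\tau u-\sigma)\,d\xi\ \text{ has a non-zero period unless }\sigma=\tau=0 .
\end{equation}
Fix $\nu\in\N$ and put
\[
x_i=\nu_iX_i(\xi)X_i(\eta),\qquad u=u(\xi),\qquad v=u(\eta),\qquad h=v-u .
\]
Lagrange interpolation gives $\sum_ix_i^2(t-a_j)(t-a_k)=(t-u)(t-v)$. Hence
\[
\ip{x,x}=1,\qquad\ip{Ax,x}=\tr A-u-v,\qquad\ip{A^\sharp x,x}=uv .
\]
These are the usual sphero-conical coordinates. The metric is $h(d\xi^2-d\eta^2)$, so that $x\times x_\xi=\iota x_\eta$ and $x\times x_\eta=\iota x_\xi$ with $\iota=\pm\mathrm i$. The restriction $\kappa$ of $K_2$ to the sphere satisfies
\[
\kappa\,d\xi=v\,d\xi,\qquad\kappa\,d\eta=u\,d\eta,\qquad d(\kappa\,d\varphi)=-(h\varphi)_{\xi\eta}\,d\xi\wedge d\eta .
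\]
The lines $\xi=\eta+\omega$ are mapped into the four planes $\nu^\perp$, $\nu\in\N$, one for each class in $\Omega/2\Omega$. On the sphere, $h^2$ is a constant multiple of $\prod_{\nu\in\N}\ip{\nu,x}$.

As $\xi\to0$ we have $x=n(\eta)/\xi+O(\xi)$ with $n_i=\nu_iX_i(\eta)$. The curve $n$ parametrises the isotropic directions, and
\begin{equation}\label{n}
\ip{n,n}=0,\quad\ip{An,n}=-1,\quad\ip{n',n'}=1,\quad\ip{A^\sharp n,n}=\ip{An',n'}=v .
\end{equation}
Consequently $n'\times n=\pm\mathrm in$ and $n\times An=\pm\mathrm in'$.

By \eqref{gen}, the zeros of $v$ are simple and no $X_i(\eta)$ vanishes there. The double pole of $d(\kappa^{-1}\theta)$ along $v=0$ gives the following test for a $1$-form $\theta$ that is holomorphic there:
\begin{equation}\label{test}
d(\kappa^{-1}\theta)=0\quad\Longrightarrow\quad\theta_\xi=0\ \text{ on }v=0 .
\end{equation}

\subsection{The first perturbation}
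Let $P=K_{2-m}$ with $m\in\{1,2\}$. On the sphere, $P$ splits into the function $q=P(x,x)$, the $1$-form $Y=P(x,\cdot)$ and a tangential tensor $S$. For $m=2$ we have $q=\ip{Cx,x}$ and $Y=\frac12dq$. For $m=1$, with $b=\ip{Dx,x}=\tau uv-\sigma(u+v)+\text{const}$, we have $q=0$ and
\begin{equation}\label{Y}
Y=-d\ip{\beta,x}+\tfrac\iota2(b_\eta\,d\xi+b_\xi\,d\eta),\qquad
S_{\xi\eta}=\iota\bigl(\ip{Dx_\xi,x_\xi}+\ip{Dx_\eta,x_\eta}\bigr).
\end{equation}
If $D=0$, then $S$ is $2\ip{\beta,x}$ times the metric. We call $P$ \emph{essential} if $m=1$ and $B\ne0$, or $m=2$ and $C\notin\R A^\sharp$. Define
\[
\Gamma=\frac1m\,\partial_\eta\Bigl(\frac{Y_\xi}{hv}\Bigr)+\frac{S_{\xi\eta}}{h^2}.
\]

\begin{lemma}\label{ess}
Let $P$ be essential.
\begin{enumerate}
\item[(a)] The form $\kappa^{-1}Y$ is not closed.
\item[(b)] Suppose $\Gamma(\xi_0,\cdot)\equiv0$ with $\xi_0\notin\Omega$. Then $u(\xi_0)=a_k$ for some $k$, the tensor $P$ is invariant under $x_k\mapsto-x_k$, and $\Gamma_\xi(\xi_0,\cdot)\not\equiv0$.
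\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restrict to a line $v=0$. For $m=1$, $Y_\xi$ is a non-trivial combination of the independent functions $X_i'(\xi)$, $1$, $u$. For $m=2$, $q$ is a constant plus a non-trivial combination of $u$ and the $X_iX_j(\xi)$. Now apply \eqref{test}.

(b) The contributions of $\beta_1,\beta_2,\beta_3,D$ to $\Gamma$ transform by different characters under $\eta\mapsto\eta+\omega$. So do those of $C_{23},C_{13},C_{12}$ and the diagonal of $C$. We may therefore treat them one at a time.

The contribution of $\beta_i$ is $\beta_i\nu_iX_jX_k(\xi)\,\partial_\eta\bigl(X_i(\eta)/hv\bigr)$. That of $C=A$ is $-\frac14u'\partial_\eta(1/hv)$, and that of $C=A^\sharp$ is zero. That of $C_{ij}$ is a constant multiple of $X_k(\xi)$ times
\[
-\tfrac12(2u-a_i-a_j)\,\partial_\eta\frac{X_iX_j(\eta)}{hv}
+X_k(\eta)\,\frac{(u-a_j)(v-a_i)+(u-a_i)(v-a_j)}{h^2}.
\]
This expression never vanishes identically in $\eta$. Indeed, if $2u\ne a_i+a_j$, the first term has a pole at $v=0$ that the second cannot cancel. Otherwise only the second term remains, and it is non-zero. In all these cases the assertion can be read off the factor depending on $\xi$.

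It remains to show that the contribution of $D\ne0$ never vanishes identically. Put $u_0=u(\xi_0)$. As $b_\eta=(\tau u-\sigma)v'$, the pole at $v=0$ forces $\sigma=\tau u_0$. We may then take for $D$ the adjugate of $A-u_0$, so that $b=(u-u_0)(v-u_0)$. Using $x_{\xi\xi}=(2u+A-\tr A)x$ and its analogue for $\eta$, we find on the line $\xi=\xi_0$
\[
Y_\xi=0,\qquad S_{\xi\eta}=\iota\bigl(2\Pi(u_0)+\Pi'(u_0)h\bigr).
\]
The latter is non-zero, because $\Pi$ has simple roots.
\end{proof}

Unless stated otherwise, $m=1$ if $B\ne0$ and $m=2$ if $B=0$. Thus $P$ is essential.

\section{Isotropic walls}\label{s3}

A \emph{wall} is an irreducible algebraic surface in $\C^3$ whose normal is an eigenvector of $K$ at every smooth point. The principal symbol of \eqref{BD} is $p\times Kp$, so walls are the characteristic surfaces of this system. A wall is \emph{isotropic} if its normals are.

\begin{lemma}\label{iso}
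An isotropic wall is a plane or the cone $\ip{x,x}=0$.
\end{lemma}

\begin{proof}
If the wall is not a plane, its normal is $n(\eta)$ for a non-constant local function $\eta$. The function $t=\ip{n,x}$ satisfies $dt=\ip{n',x}\,d\eta$. So $t=t(\eta)$ is an algebraic function of $n$, and the wall is swept out by the lines
\[
\ip{n,x}=t,\qquad\ip{n',x}=t'
\]
of direction $n$. Along each of them $K(n,n)=K(n,n')=0$. By \eqref{kil},
\[
0=(\partial_{n'}K)(n,n)=2\ip{A(x\times n)+Bn,\,n'\times n}.
\]
By \eqref{n} this means $\pm\mathrm it'=\tau v-\sigma$. Since $t$ is algebraic, \eqref{leg} shows that $D=0$ and $t$ is constant.

The point $x=-tAn$ lies on the line, and there $K(n,n)=0$ becomes
\[
\ip{Cn,n}-t^2v=2t\ip{\beta,n}.
\]
The left side is even in $\eta$ and the right side is odd. Hence $C=t^2A^\sharp$ and $t\beta=0$. As $K$ is not confocal, $t=0$.
\end{proof}

\begin{lemma}\label{plane}
An isotropic plane is a wall if and only if it has the form $\ip{\nu,x}+\mathrm i\tau=0$ with $\nu\in\N$, and
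\[
\sigma+\mathrm i\ip{\beta,\nu}=0,\qquad K(x_0)\nu\in\C\nu,\quad\text{where }x_0=-\mathrm i\tau A^\sharp\nu .
\]
All four of these planes are walls if and only if condition \textup{(v)} holds.
\end{lemma}

\begin{proof}
Let $\nu$ be the normal. Move the origin to a point $x_0$ of the plane, and denote the new coefficients by $\tilde B,\tilde C$. For $x,w\in\nu^\perp$ write $x\times w=s(x,w)\nu$. The plane is a wall if and only if
\[
K(\nu,w)=s(x,\nu)s(x,w)\ip{A\nu,\nu}+s(x,w)\ip{\tilde B\nu,\nu}+s(x,\nu)\ip{\tilde Bw,\nu}+\ip{\tilde C\nu,w}
\]
vanishes identically. This says that $\ip{A\nu,\nu}=0$ and $\tilde B^T\nu,\tilde C\nu\in\C\nu$. By the first condition we can scale $\nu$ to lie in $\N$. Then $\ip{A\nu,A\nu}=\ip{A^\sharp\nu,\nu}=1$. Pairing $\tilde B^T\nu=D\nu-\beta\times\nu-x_0\times A\nu$ with the basis $\nu,A\nu$ of $\nu^\perp$ gives $\tau=\mathrm i\ip{\nu,x_0}$ and $\sigma=-\mathrm i\ip{\beta,\nu}$. This proves the first claim.

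The vectors of $\N$ span $\C^3$ and have sum zero. So four walls require $\sigma=0$ and $\beta=0$. In that case the identities $(a_j-a_k)\nu_j\nu_k=\mathrm i\nu_i$, for cyclic $(i,j,k)$, give $x_0\times\nu=-\tau A\nu$ and
\[
K(x_0)\nu\equiv\Bigl(C-\tau^2\diag\bigl(a_i(a_j-a_k)^2\bigr)\Bigr)\nu\pmod\nu .
\]
Finally, a matrix with all four vectors of $\N$ as eigenvectors is scalar.
\end{proof}

Note that $\tau\neq0$ in condition (v), since $K$ is not confocal.

\section{The five families}\label{s4}

\begin{proposition}\label{ex}
Each function in the Main Theorem solves \eqref{BD} under its condition.
\end{proposition}

\begin{proof}
(i) We have $K\nabla|x|^2=\nabla\ip{Cx,x}$.

(ii) We have $K\nabla|x|^{-1}=\nabla(\ip{\beta,x}/|x|)$.

(iii) By the Killing equation, $K_{kk}$ does not depend on $x_k$. For $j\neq k$ the entry $K_{kj}$ is odd in $x_k$, so \eqref{kil} gives $K_{kj}=-\frac12x_k\partial_jK_{kk}$. Hence $K\nabla x_k^{-2}=\nabla(K_{kk}x_k^{-2})$.

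(iv) The form $\ip{AL,L}-a_2\ip{L,L}$ is proportional to the product of the components of $L$ along the two focal directions. Hence $K$ is a combination of
\[
\ip{L,L},\qquad L_z^2,\qquad L_yL_z,\qquad\ip{e\times p,L},\qquad p_z^2 .
\]
With $y=\rho\cos\phi$ and $x_2=\rho\sin\phi$ we have $V_e=\cos\phi/(\rho\sin\phi)^2$. Any function of $\phi$ divided by $\rho^2$ solves \eqref{BD} for $\ip{L,L}$, $L_z^2$ and $p_z^2$. It also does so for $\ip{e\times p,L}$, which arises from $\ip{L,L}$ by translation along $e$. For $L_yL_z$, put $R=z\partial_{x_2}-x_2\partial_z$ and $R'=\partial_\phi$. Differentiation gives
\[
(R'V_e)R+(RV_e)R'=-\nabla(x_2z\,R'V_e).
\]

(v) The planes $\ell_\nu=\ip{\nu,x}+\mathrm i\tau=0$ are the faces of a tetrahedron in $\C^3$, and they are walls by Lemma \ref{plane}. On each face the eigenvalue of $\nu$ is a quadratic polynomial. These polynomials agree on the edges, because distinct vectors of $\N$ are not orthogonal. They are therefore the restrictions of one quadratic polynomial $\Lambda$, and $(K-\Lambda)\nu=\ell_\nu w_\nu$ with affine vector fields $w_\nu$.

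On the face $\ell_\nu=0$, the symmetry of $K$ gives $\ip{w_{\nu'},\nu}=0$ for $\nu'\ne\nu$, and \eqref{kil} gives $\ip{w_\nu+2\nabla\Lambda,\nu}=0$. Thus the affine field $\sum w_\nu+2\nabla\Lambda$ is tangent to all faces. It vanishes at the four vertices, hence everywhere. This yields $K\nabla V_\tau=\nabla(\Lambda V_\tau)$.
\end{proof}

\section{Expansion at infinity}\label{s5}

We use $r=\sqrt{\ip{x,x}}$ and the coordinates $\xi,\eta$ of $x/r$.

\begin{proposition}\label{fuchs}
There is an algebraic surface $Z\subset\C^3$ with the following properties. Off $Z$, the local solutions of \eqref{BD} are analytic, form a finite-dimensional space and continue along every path. For large $r$, and outside a proper analytic set of directions, each solution is a convergent series
\begin{equation}\label{ser}
V=\sum r^\alpha(\log r)^l\varphi_{\alpha l}(\xi,\eta),
\end{equation}
where $l$ is bounded and $\alpha$ runs through finitely many progressions $\alpha_0-\mathbb N$.
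\end{proposition}

\begin{proof}
The function $V^\eps(x)=V(x/\eps)$ solves \eqref{BD} for $K^\eps=K_2+\eps K_1+\eps^2K_0$. Near a generic point and for small $\eps$, this tensor has simple eigenvalues $\lambda_i$ and eigenforms $\theta^i$ that are holomorphic in $x$ and $\eps^m$. To first order in $\eps^m$, two of the eigenforms are
\[
dr-\eps^mr^{1-m}\kappa^{-1}Y,\qquad
d\xi+\eps^mr^{-m}\Bigl(\frac{Y_\xi}{hv}\frac{dr}r+\frac{S_{\xi\eta}}{h^2}d\eta\Bigr).
\]
The third is obtained by exchanging $\xi$ and $\eta$. The coefficients of $\eps^m$ in $\theta^i\wedge d\theta^i$ are non-zero multiples of $d(\kappa^{-1}Y)$, of $\Gamma(\xi,\eta)$ and of $\Gamma(\eta,\xi)$. By Lemma \ref{ess} none of them vanishes in a generic direction.

Let $E_i$ be the dual frame and $V_i=E_iV^\eps$. For cyclic $(i,j,k)$ put $c_k=\theta^k([E_i,E_j])$. Then $c_k$ is $\eps^m$ times a unit. Apply the commutators to $V^\eps$ and to its partner $W$, for which $E_iW=\lambda_iV_i$. This gives
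\begin{equation}\label{mixed}
(\lambda_j-\lambda_i)E_iV_j\equiv\pm(\lambda_k-\lambda_i)c_kV_k\pmod{V_i,V_j},\qquad i\neq j,
\end{equation}
with the sign of the permutation $(i,j,k)$. Substituting \eqref{mixed} into $[E_1,E_2]V_3$ gives
\begin{equation}\label{fourth}
\sum_{\text{cyclic}}\frac{c_i}{\lambda_j-\lambda_k}E_iV_i=\sum\gamma_iV_i
\end{equation}
with holomorphic $\gamma_i$. At $\eps=0$ the left side vanishes, and the solutions $|x|^2,x_1^{-2},x_2^{-2}$ for $K_2$ have independent differentials. Hence the $\gamma_i$ vanish at $\eps=0$, and we can divide \eqref{fourth} by $\eps^m$.

The symbols of \eqref{mixed} and of the divided equation generate all cubic monomials. Therefore all third derivatives of $V^\eps$ are linear combinations of the lower ones, with coefficients holomorphic in $(x,\eps)$, also at $\eps=0$.

For $K$ itself this elimination is algebraic, and it is valid off an algebraic surface $Z$. The $2$-jet of $V$ then satisfies a linear ordinary differential equation along each path, which proves the first claims. Moreover, $\eps\partial_\eps V^\eps=-\ip{x,\nabla V^\eps}$. So the $2$-jet $J$ of $V^\eps$ at a fixed point satisfies $\eps J'=M(\eps)J$ with $M$ holomorphic. This is a regular singular system \cite[Ch.~4]{CL}, and $V^\eps$ depends on $J$ linearly with holomorphic coefficients. This gives \eqref{ser}.
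\end{proof}

We will use two monodromy operations. First, $\log r\mapsto\log r+2\pi\mathrm i$ acts on solutions. In particular, the terms of \eqref{ser} in one class of exponents modulo $\mathbb Z$ form a solution by themselves. We consider only solutions of this kind. Their \emph{leading term} $V_\alpha$ is the sum of the terms with the highest exponent, after a constant has been subtracted from $V$ if that sum is constant. Second, suppose a transformation of $(\xi,\eta)$ takes $x$ to $\pm x$. Continuing \eqref{ser} along any generic path to the transformed point and replacing $r$ by $\pm r$ gives another solution.

The equation $dW=K\,dV$ can be compared order by order. Let $d_S$ be the differential on the sphere. Then $K_2\,dV=r^2\kappa\,d_SV$ and
\[
P\,d(r^\alpha\varphi)=r^{\alpha+2-m}\Bigl((\alpha q\varphi+\ip{Y,d\varphi})\frac{dr}r+\alpha\varphi Y+S\,d\varphi\Bigr).
\]
If $\alpha\ne m-2$, the radial component determines the corresponding term of $W$. In a series without logarithms, the term $r^\alpha\varphi$ thus contributes the form
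\begin{equation}\label{rec}
\frac{d(\alpha q\varphi+\ip{Y,d\varphi})}{\alpha+2-m}-\alpha\varphi Y-S\,d\varphi
\end{equation}
to $\kappa\,d\varphi_{\alpha-m}$. This applies to both $K_1$ and $K_0$, and the contributions add up.

\begin{lemma}\label{lead}
Up to a factor, the leading term of a non-constant solution is $r^2$ with $B=0$, or $r^{-1}$ with $B\ne0$, or
\begin{equation}\label{fg}
r^{-2}\varphi\quad\text{with}\quad\varphi=\frac{f(\xi)+g(\eta)}h .
\end{equation}
In the last two cases the series contains no logarithms.
\end{lemma}

\begin{proof}
Suppose first that $V_\alpha=\varrho(r)$ is radial. The terms of exponent $\alpha+2-m$ give
\[
\partial_rW_{\alpha+2-m}=r^{2-m}\varrho'q,\qquad
r^2\kappa\,d_SV_{\alpha-m}=d_SW_{\alpha+2-m}-r^{3-m}\varrho'Y .
\]
Differentiate the second equation in $r$. Its right side becomes $-(r^2\varrho')'Y$ for $m=1$ and $(\varrho'-r\varrho'')Y$ for $m=2$. By Lemma \ref{ess}(a) the factor of $Y$ vanishes. So $\varrho$ is a multiple of $r^{-1}$ or of $r^2$, respectively.

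In general $r^2\kappa\,d_SV_\alpha=dW_{\alpha+2}$, so $W_{\alpha+2}$ does not depend on $r$. If $\alpha\ne-2$, it vanishes and $V_\alpha$ is radial. If $\alpha=-2$, the positive powers of $\log r$ in $V_{-2}$ have constant coefficients. The same is true of $V_{-2}$ when the leading term is $r^{-1}$, by the displayed equations.

In these two cases, consider the difference between $V$ and its image under $\log r\mapsto\log r+2\pi\mathrm i$. If it were non-zero, it would have a radial leading term of exponent at most $-2$, which we have excluded. So there are no logarithms. Finally, for $\alpha=-2$ the form $\kappa\,d\varphi$ is closed, which is \eqref{fg}.
\end{proof}

\section{Solutions of exponent $-2$}\label{s6}

Let $\Phi$ be the space consisting of $0$ and the functions $\varphi$ that occur in \eqref{fg}. By Lemma \ref{lead}, a solution of exponent $-2$ is determined by its $\varphi$. By \eqref{rec}, its coefficient $\varphi_{-2-m}$ satisfies $\kappa\,d\varphi_{-2-m}=-\theta$, where
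\[
\theta=\tfrac1m\,d(\ip{Y,d\varphi}-2q\varphi)-2\varphi Y+S\,d\varphi .
\]
Hence every $\varphi\in\Phi$ satisfies
\begin{equation}\label{E}
\E\varphi:=\partial_\eta(\theta_\xi/v)-\partial_\xi(\theta_\eta/u)=0 .
\end{equation}
For fixed $\eta$ this is an inhomogeneous linear equation of second order for $f$. The coefficient of $f''$ in $\theta_\xi$ is $Y_\xi/mh^2$, and the coefficient of $f'$ in $\theta_\eta$ is
\begin{equation}\label{B1}
\partial_\eta(Y_\xi/mh^2)+S_{\xi\eta}/h^2 .
\end{equation}
So the coefficient of $f''$ in \eqref{E} is $-\Gamma/u$. Everything we prove about $f$ holds for $g$ as well, by symmetry.

\subsection{Singularities on the lines $\xi=\mathrm{const}$}

\begin{lemma}\label{sing}
Let $\varphi\in\Phi$. Then $f$ continues along every path that avoids the following points $\xi_0$. In sectors at these points it behaves as stated.
\begin{enumerate}
\item[(a)] If $u(\xi_0)=0$, then $f$ is bounded.
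\item[(b)] If $u(\xi_0)=a_k$ and $P$ is invariant under $x_k\mapsto-x_k$, then $f=c/(u-a_k)+O(1)$.
\item[(c)] If $\xi_0\in\Omega$, then $f=c/(\xi-\xi_0)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At any other point, \eqref{E} is non-singular for generic $\eta$, by Lemma \ref{ess}(b). This gives the continuation. Put $\zeta=\xi-\xi_0$.

(a) Here \eqref{B1} equals $\Gamma\ne0$, and \eqref{E} takes the form
\[
\zeta f''-(1+O(\zeta))f'+O(1)f=O(1).
\]
The exponents are $0$ and $2$, and all solutions are bounded.

(b) The function $\Gamma$ has a simple zero, so the singularity is regular and one exponent is $0$. By Proposition \ref{ex}, applied to $K_2+P$, the function $x_k^{-2}$ solves \eqref{E}. It corresponds to a multiple of $f=1/(u-a_k)$. So the other exponent is $-2$, and every solution is a multiple of $1/(u-a_k)$ plus a holomorphic function.

(c) A shift of $\xi$ by a period amounts to a half-turn about a coordinate axis, so we may take $\xi_0=0$. All quantities below have a definite parity in $\xi$, and $\approx$ indicates an error that is two orders smaller. We have $h\approx-\xi^{-2}$ and $x_\xi=-x/\xi+O(1)$. We evaluate $\theta$ on $\varphi=\xi^\mu a(\eta)$.

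Let $m=1$, and write $Y_\xi\approx y_1(\eta)\xi^{-2}$ and $Y_\eta\approx y_2(\eta)\xi^{-3}$. Since $P=O(1/\xi)$ and $P(x,x)=0$, we get $S_{\xi\xi}\approx-2y_1\xi^{-3}$, $S_{\xi\eta}\approx-y_2\xi^{-4}$ and $S_{\eta\eta}=O(\xi^{-3})$. Hence
\[
\theta_\xi\approx(\mu-2)\bigl(y_2a'-(\mu-1)y_1a\bigr)\xi^{\mu-2},\qquad
\theta_\eta\approx(\mu-2)\,y_2a\,\xi^{\mu-3}.
\]
For $a=1$ this gives $\E\varphi\approx-(\mu-1)(\mu-2)\gamma\,\xi^{\mu-2}$ with $\gamma=(y_1/v)'+y_2$.

The function $\gamma$ is not identically zero. Indeed, $y_1=\ip{\beta,n}+\frac\iota2\tau v'$ by \eqref{Y}. If $(\beta,\tau)\ne0$, a comparison of characters shows that $y_1\neq0$ at some zero of $v$, and $\gamma$ has a pole there. Otherwise $\gamma=y_2=\iota\sigma\ne0$.

The term $g/h$ has $\mu=2$ and contributes $O(\xi^2)$. So \eqref{E} reads
\[
\xi^2f''+2\xi f'=O(\xi^3)f'+O(\xi^2)f+O(\xi^2),
\]
and $f=c/\xi+O(1)$.

Let $m=2$ and $q_0=\ip{Cn,n}$. Now $q\approx q_0\xi^{-2}$, $Y_\xi\approx-q_0\xi^{-3}$ and $S_{\xi\xi}\approx q_0\xi^{-4}$. We find
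\[
\theta_\xi\approx\tfrac12(\mu-2)(\mu-4)\,q_0a\,\xi^{\mu-3},\qquad\theta_\eta=O(\xi^{\mu-2}).
\]
Since $C\notin\R A^\sharp$, we have $(q_0/v)'\not\equiv0$. We obtain an equation as above with left side $\xi^2f''-\xi f'$, and $f$ is bounded.
\end{proof}

\subsection{Singularities on the lines $\xi=\eta+\omega$}

We use Zerner's theorem \cite[Theorem~9.4.7]{Hor}: a holomorphic solution of a linear equation with holomorphic coefficients, defined on one side of a smooth real hypersurface, extends across every boundary point at which the complex conormal is non-characteristic. Together with Hartogs' theorem, it shows that the solutions of \eqref{BD} extend holomorphically across every component of $Z$ that is not a wall.

\begin{lemma}\label{umb}
Let $\nu\in\N$. If a branch of some $\varphi\in\Phi$ is unbounded near generic points of $\nu^\perp$, then a plane parallel to $\nu^\perp$ is a wall.
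\end{lemma}

\begin{proof}
Take a small polydisc about a generic point of $\nu^\perp$, and a vector $w_0$ with $\ip{\nu,w_0}=1$. By Weierstrass preparation and Puiseux's theorem with parameters, $\eps Z$ meets the polydisc in finitely many graphs over $\nu^\perp$. They converge to $\nu^\perp$ with all derivatives as $\eps\to0$.

Suppose that for small $\eps$ none of the graphs is part of a wall of $K^\eps$. Then $\eps^{-2}V^\eps$ is holomorphic on the polydisc. It converges to $r^{-2}\varphi$ away from $\nu^\perp$, so $\varphi$ is bounded by the maximum principle. This contradicts the hypothesis.

So for arbitrarily small $\eps$ one of the graphs is part of a wall. Normalise its normal $p$ by $\ip{p,w_0}=1$, and write $K^\eps p=\lambda p$ and $N=\ip{p,p}$. The vector $w=p-Nw_0$ is tangent to the wall. Differentiating $K^\eps(p,p)=\lambda N$ along $w$ gives $(\partial_wK^\eps)(p,p)=N\partial_w\lambda$. The Killing equation $(\partial_pK^\eps)(p,p)=0$ then becomes
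\begin{equation}\label{null}
N\cdot\bigl(\partial_w\lambda+(\partial_{w_0}K^\eps)(p,p)\bigr)=0 .
\end{equation}
As $\eps\to0$, both $p$ and $w$ tend to $\nu$. On $\nu^\perp$ write $x\times\nu=s\nu$, so that $K_2\nu=s\,A\nu\times x$. The two terms in the bracket tend to $\mathrm is$ and $-2\mathrm is$. As $s\ne0$ at our point, \eqref{null} forces $N=0$ for small $\eps$.

The wall is therefore isotropic. The polydisc misses the cone $\ip{x,x}=0$, so the wall is a plane by Lemma \ref{iso}. Its normal is proportional to an element of $\N$ and close to $\nu$, hence equal to $\nu$.
\end{proof}

\subsection{Monodromy}

\begin{lemma}\label{one}
If $0\ne f(\xi)/h\in\Phi$, then condition \textup{(v)} holds and $f$ is constant.
\end{lemma}

\begin{proof}
The function $f/h$ is unbounded along all lines $\xi=\eta+\omega$. Lemmas \ref{umb} and \ref{plane} give (v). In particular $m=1$.

Continuation along $\eta\mapsto\eta+2\omega$ preserves the leading term, and hence the whole solution. So $\varphi_{-3}$ is periodic in $\eta$, that is, $\oint\theta_\eta\,d\eta=0$. By \eqref{B1} this has the form
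\[
f'(\xi)\oint\frac{S_{\xi\eta}}{h^2}\,d\eta+f(\xi)\,c(\xi)=0 .
\]
The solution $V_\tau$ shows that $f=1$ satisfies this equation, so $c=0$. As $\xi\to0$, the integrand tends to $\iota\tau v$, by \eqref{Y} and \eqref{n}. By \eqref{leg} the integral is non-zero for a suitable period and small $\xi$. Hence $f'=0$.
\end{proof}

\begin{lemma}\label{ell}
For $\varphi\in\Phi$, the functions $f$ and $g$ are meromorphic, even and $2\Omega$-periodic. Their only possible poles are those in Lemma \ref{sing}\textup{(b)}.
\end{lemma}

\begin{proof}
The maps $\xi\mapsto\pm\xi+2\omega$ take $x$ to $\pm x$ and preserve $h$. Continue $\varphi$ along any corresponding path and subtract $\varphi$. The result lies in $\Phi$ and has $g=0$. By Lemma \ref{one}, $f$ changes only by a constant. Hence $f'$ is single-valued, odd and $2\Omega$-periodic.

The estimates of Lemma \ref{sing} now show that $f$ is meromorphic. As $f'$ is odd about each point of $\Omega$, the constant in Lemma \ref{sing}(c) vanishes. So $f$ is holomorphic at each point of $\Omega$ and even about it.
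\end{proof}

\begin{proposition}\label{count}
The dimension of $\Phi$ is at most the number of functions of types \textup{(iii)}, \textup{(iv)}, \textup{(v)} whose condition holds.
\end{proposition}

\begin{proof}
The maps $(\xi,\eta)\mapsto(\eta,\xi)$ and $(\xi,\eta)\mapsto(\xi+\omega,\eta+\omega)$ fix $x$. By Lemma \ref{ell} they act on $\Phi$ as commuting involutions. On a joint eigenspace we can write
\[
h\varphi=f(\xi)\pm f(\eta),\qquad f(\xi+\omega)=\chi(\omega)f(\xi),
\]
with a fixed sign and a fixed character $\chi$. There are three cases.

\emph{Case 1: $\chi=1$ and the sign is $+$.} A non-zero $\varphi$ is unbounded along all lines $\xi=\eta+\omega$, so (v) holds. Then $D\ne0$, and $P$ is not invariant under any of the reflections. Hence $f$ has no poles and is constant. The eigenspace has dimension at most one.

\emph{Case 2: $\chi=1$ and the sign is $-$.} Here $f$ is a combination of $1$ and the functions $1/(u-a_k)$. So $\varphi=\sum c_kx_k^{-2}$, and $P$ is invariant under $x_k\mapsto-x_k$ whenever $c_k\ne0$. If $m=2$, this is condition (iii).

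If $m=1$, then $r^{-2}\varphi$ solves \eqref{BD} for $K_2+K_1$, so $\varphi_{-3}$ is constant. By \eqref{rec},
\[
\kappa\,d\varphi_{-4}=3\varphi_{-3}Y-\theta^C,
\]
where the superscript $C$ marks quantities formed from $K_0$ instead of $K_1$. Hence $\E^C\varphi$ has no pole along $u=a_k$. If $c_k\ne0$, the fourth order pole of $f''$ forces $\Gamma^C=0$ there. By Lemma \ref{ess}(b), $K_0$ is invariant under the reflection if it is essential, and this is obvious if it is not. So (iii) holds for every $k$ with $c_k\neq0$.

\emph{Case 3: $\chi=\chi_k$.} Then $f$ is $X_iX_j$ times a rational function of $u$. It is odd about the points where $u=a_i$ or $u=a_j$, and so has no pole there. It is also bounded at $\xi=0$. Hence $f=cX_iX_j/(u-a_k)$, and the eigenspace has dimension at most one.

Let $c\ne0$. Then $f$ has a pole, so $P$ is invariant under a reflection and $D=0$. In particular (v) fails. On the line $\xi=\eta+\omega$ we have $h\varphi=(\chi_k(\omega)\pm1)f(\eta)$. By Lemmas \ref{umb} and \ref{plane}, two of the planes $\nu^\perp$ are walls, and they are exchanged by $x_k\mapsto-x_k$.

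Since $K$ is real, the complex conjugate of a wall is a wall. Since (v) fails, the four planes are not all walls. So our two planes are conjugate. As $\nu_1,\nu_3$ are real and $\nu_2$ is imaginary, we get $k=2$, and the two planes meet in a focal line $\C e$. Lemma \ref{plane} shows that $\beta$ is orthogonal to $\nu$ and $\bar\nu$, and that both are eigenvectors of $C$. Their eigenvalues agree because $\ip{\nu,\bar\nu}\neq0$. This is condition (iv). The two signs lead to the two different focal directions.
\end{proof}

\section{Proof of the main results}\label{s7}

\begin{lemma}\label{kep}
If a solution has leading term $r^{-1}$, then $D=0$ and $C=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lead}, $B\neq0$ and $V=r^{-1}+r^{-2}\varphi+\dotsb$ without logarithms. The terms of exponent $0$ in $dW=K\,dV$ show that $\kappa\,d\varphi-Y$ is closed. By \eqref{Y},
\[
(h\varphi)_{\xi\eta}=\tfrac\iota2(b_{\eta\eta}-b_{\xi\xi}).
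\]
Continue $V$ along $\xi\mapsto\xi+2\omega$ and subtract $V$. We obtain an element of $\Phi$ with
\[
g'=\tfrac\iota2\,v''\oint(\tau u-\sigma)\,d\xi .
\]
By Lemma \ref{ell}, $g$ has no pole at $\eta=0$. So all these periods vanish, and $D=0$ by \eqref{leg}.

Now $h\varphi=f(\xi)+g(\eta)$. Add to $V$ its image under $(r,\xi)\mapsto(-r,-\xi)$. The terms $r^{-1}$ cancel, so
\[
\bigl(f(\xi)+f(-\xi)+2g(\eta)\bigr)/h\in\Phi .
\]
By Lemma \ref{ell}, $g$ is single-valued and even. By symmetry the same holds for $f$. Thus $\varphi\in\Phi$, and after subtracting a solution we may assume $\varphi=0$.

By \eqref{rec} we now have $\kappa\,d\varphi_{-3}=\frac32\,d\ip{Cx,x}$. Lemma \ref{ess}(a) gives $C=cA^\sharp$, and then $\varphi_{-3}=\frac32c(u+v)+\text{const}$. Suppose $c\ne0$. Apply \eqref{rec} once more, using $\ip{dx_i,d(u+v)}=-2(u+v+a_i-\tr A)x_i$. This gives
\[
\kappa\,d\varphi_{-4}=-\tfrac32c\sum_i\beta_i\bigl((4u+4v+c_i)\,dx_i+3x_i\,d(u+v)\bigr)
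\]
with constants $c_i$. By \eqref{test},
\[
\sum_i\beta_ix_i\Bigl(\frac{4u+c_i}{2(u-a_i)}+3\Bigr)=0\quad\text{on }v=0 .
\]
The brackets are non-zero rational functions of $u$, and the $x_i$ have different characters. Hence $\beta=0$, which contradicts $B\ne0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $V$ be a solution. By Lemmas \ref{lead} and \ref{kep}, a leading term $r^2$ or $r^{-1}$ occurs only under condition (i) or (ii), respectively. It is then itself a solution by Proposition \ref{ex} and can be subtracted. Up to a constant, what remains is zero or has exponent $-2$.

By Proposition \ref{count}, the dimension of the solution space is thus at most one plus the number of listed functions whose condition holds. These functions are solutions, and their singularities and growth show that together with $1$ they are linearly independent. So they form a basis.
\end{proof}

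\begin{proof}[Proof of the Main Corollary]
A confocal tensor has simple eigenvalues at generic points and is diagonal in ellipsoidal or sphero-conical coordinates. Every solution of \eqref{BD} for such a tensor separates in these coordinates \cite{Eis,Ben}.

Let $K$ be non-confocal. If (v) holds, then $D\ne0$ and the other four conditions fail, so $V=c_0+c_1V_\tau$. If (v) fails, then $V$ is a radial function plus a homogeneous solution of degree $-2$. Both solve \eqref{BD} for $K_2$, so $V$ separates in sphero-conical coordinates.

Finally, confocality and each of the five conditions imply $\sigma=0$. A Killing tensor satisfying \eqref{gen} with $\sigma\ne0$ therefore admits only constant potentials.
\end{proof}

\end{document}
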